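\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qv}[1]{\langle #1 \rangle}
\DeclareMathOperator{\ave}{ave}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\title{\bf A short proof of the minimax rates\\ for function estimation on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the minimax rates that Kirichenko and van Zanten obtained for regression and binary classification on large graphs. Both lower bounds follow from one elementary inequality for a randomly signed sum of Laplacian eigenfunctions. In the classification problem the argument needs neither bounded eigenfunctions nor a minimal degree of smoothness, so these two conditions can be dropped from the theorem.
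\end{abstract}

\section{Introduction}

Suppose that a noisy measurement or a binary label is recorded at each of the $n$ vertices of a graph, and that the underlying signal is smooth as measured by the graph Laplacian. \citet{kvz2017} proposed Bayesian procedures for this problem, on graphs whose Laplacian eigenvalues grow like those of an $r$-dimensional grid. Subsequently, \citet{kvz2018} identified the minimax rate over Sobolev-type balls of regularity $\beta$ as $n^{-\beta/(2\beta+r)}$.

Their proofs for the two models are quite different. For regression they follow the proof of Pinsker's theorem. This involves solving the linear minimax problem, finding the asymptotics of the optimal weights, and controlling the part of a Gaussian prior that falls outside the ball. For classification they combine Fano's lemma with the Varshamov--Gilbert bound. The hypotheses must then remain separated after a nonlinear link function is applied. To ensure this, they assume that $\beta\ge r/2$ and that the eigenfunctions are uniformly bounded.

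We know of no other proof of these two theorems in the literature. For first-order Sobolev balls on grids, \citet{swt2016} derived the regression lower bound from the results of \citet{dlm1990} on hardest rectangular subproblems, and showed that projection on the leading eigenfunctions attains it. \citet{gbt2021} analyse this projection on random neighbourhood graphs, for continuum Sobolev classes.

In this paper we treat both models with a single elementary argument. The Sobolev ball contains a cube spanned by the leading eigenfunctions. Lemma~\ref{lem: corr} says that any quantity that is \emph{correlated} with a random corner of this cube is hard to estimate, provided adjacent corners are hard to tell apart. Its proof consists of two applications of the Cauchy--Schwarz inequality. The lemma replaces Pinsker's theorem, Fano's lemma and the Varshamov--Gilbert bound, and it has no separation condition. An increasing link function can destroy separation, but it preserves correlation up to a constant. For this reason the two extra assumptions in the classification problem disappear.

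The lemma is a variant of the hypercube method of \citet{assouad1983}, based on a Hellinger two-point bound in the manner of \citet{lecam1973}; see Chapter~2 of \citet{tsybakov2009}. In the regression model it reduces to the classical hypercube bound, for which we claim no novelty. Its advantage is that the same few lines apply to a nonlinear target. The idea of averaging the increments of the target, rather than bounding each of them from below, comes from the van Trees inequality; see \citet{gl1995}, and \citet{tk2024} for a version with finite differences and Hellinger distances.

We also prove the upper bounds in full, by standard means. For regression we use the projection estimator. For classification we use least squares over a finite net, in the tradition of \citet{lecam1973} and \citet{birge1983}, together with the usual volume bound and an offset maximum as in \citet{lrs2015}. The only result we quote is Hoeffding's lemma.

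Section~\ref{sec: setting} recalls the framework. The two theorems are stated in Section~\ref{sec: main} and proved in Section~\ref{sec: proofs}.

\section{Setting}\label{sec: setting}

We work in the framework of \citet{kvz2018}. For each $n$, let $G=G_n$ be a connected simple undirected graph on $\{1,\dots,n\}$. Its Laplacian $L$ is the degree matrix minus the adjacency matrix. Real functions on the vertices are identified with vectors in $\RR^n$, and we put
\[
\qv{f,g}_n=\frac1n\sum_{i=1}^n f(i)g(i),\qquad \|f\|_n^2=\qv{f,f}_n .
\]
Let $\psi_0,\dots,\psi_{n-1}$ be an eigenbasis of $L$ that is orthonormal for this inner product, with eigenvalues $0=\lambda_0<\lambda_1\le\dots\le\lambda_{n-1}$.

\begin{assumption}[Geometry, with parameter $r\ge1$]
There are constants $i_0\in\NN$, $\kappa\in(0,1]$ and $C_1,C_2>0$ such that, once $n$ is sufficiently large,
\[
C_1(j/n)^{2/r}\le\lambda_j\le C_2(j/n)^{2/r}
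\]
for every index $j$ with $i_0\le j\le\kappa n$.
\end{assumption}

For $\beta,Q>0$, the Sobolev-type ball $H^\beta(Q)$ consists of the functions $f$ with $\qv{f,(I+(n^{2/r}L)^\beta)f}_n\le Q^2$. In terms of the eigenbasis,
\begin{equation}\label{eq: ball}
H^\beta(Q)=\Big\{f:\sum_{j=0}^{n-1}a_j^2\qv{f,\psi_j}_n^2\le Q^2\Big\},
\qquad a_j=\big(1+(n^{2/r}\lambda_j)^\beta\big)^{1/2}.
\end{equation}
Note that $1=a_0\le a_1\le\dots\le a_{n-1}$.

Throughout, $n$ is taken sufficiently large. We write $\lesssim$ and $\gtrsim$ for inequalities up to a positive factor that depends only on the fixed parameters of the problem, and $\asymp$ when both hold.

\section{Main results}\label{sec: main}

In the regression model the data are
\[
Y_i=f(i)+\sigma\xi_i,\qquad i=1,\dots,n,
\]
with a fixed $\sigma>0$ and independent standard normal $\xi_i$. The first result is Theorem~3.1 of \citet{kvz2018}. In both theorems the infimum runs over all estimators based on $Y=(Y_1,\dots,Y_n)$.

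\begin{thm}[Regression]\label{thm: reg}
Under the geometry assumption with parameter $r\ge1$, for all $\beta,Q>0$,
\[
\inf_{\hat f}\sup_{f\in H^\beta(Q)}\EE_f\|\hat f-f\|_n^2\asymp n^{-2\beta/(2\beta+r)}.
\]
\end{thm}

The proof uses the geometry assumption for just one eigenvalue, whose index is of order $n^{r/(2\beta+r)}$.

In the classification model the $Y_i\in\{0,1\}$ are independent, with $\PP_\rho(Y_i=1)=\rho(i)$. Smoothness is imposed through a \emph{link function}, by which we mean a differentiable map $\Psi:\RR\to(0,1)$ for which $\Psi'$ is everywhere positive and $\Psi'/(\Psi(1-\Psi))$ is bounded. We write $\Psi(f)$ for the function $i\mapsto\Psi(f(i))$.

\begin{thm}[Classification]\label{thm: cl}
Under the geometry assumption with parameter $r\ge1$, for every link function $\Psi$ and all $\beta,Q>0$,
\[
\inf_{\hat\rho}\ \sup_{\rho=\Psi(f),\ f\in H^\beta(Q)}\EE_\rho\|\hat\rho-\rho\|_n^2\asymp n^{-2\beta/(2\beta+r)}.
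\]
\end{thm}

Theorem~3.2 of \citet{kvz2018} is this statement under the additional conditions that $\beta\ge r/2$ and that $\max_{i,j}|\psi_j(i)|$ is bounded in $n$. In their place we use the identity
\begin{equation}\label{eq: rows}
\frac1n\sum_{j=0}^{n-1}\psi_j(i)^2=1,\qquad i=1,\dots,n.
\end{equation}
It holds on every graph, because the square matrix $(\psi_j(i)/\sqrt n)_{i,j}$ has orthonormal columns and hence orthonormal rows.

The upper bound in Theorem~\ref{thm: cl} needs an argument of its own. In the arXiv version of \citet{kvz2018} it is deduced by applying $\Psi$ to the linear estimator from the regression problem. The risk bound for that estimator, however, requires observations with mean $f$, whereas the labels have mean $\Psi(f)$. We therefore use a different estimator.

\section{Proofs}\label{sec: proofs}

\subsection{Proof of Theorem \ref{thm: reg}}

We begin with a cut-off, a cube and a lemma, all of which serve for both theorems.

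\subsubsection{Preliminaries}\label{sec: prelim}

Put $N=\lceil n^{r/(2\beta+r)}\rceil$ and $\eps=Q/a_N$. Since $N\to\infty$ and $N/n\to0$, the geometry assumption applies to $\lambda_N$. It gives $a_N\asymp N^{\beta/r}$, so that
\begin{equation}\label{eq: rate}
\eps^2\asymp N/n\asymp n^{-2\beta/(2\beta+r)}.
\end{equation}
Let $V$ be the span of $\psi_0,\dots,\psi_{N-1}$, let $\Pi$ be the orthogonal projection onto $V$, and let $B=\{g\in V:\|g\|_n\le\eps\}$. As $a_j\le a_N$ for $j<N$ and $a_j\ge a_N$ for $j\ge N$, we read off from \eqref{eq: ball} that
\begin{equation}\label{eq: sandwich}
B\subseteq H^\beta(Q)\qquad\text{and}\qquad \|f-\Pi f\|_n\le\eps\quad\text{for all }f\in H^\beta(Q).
\end{equation}

For a small constant $\delta>0$, not depending on $n$, consider the cube with corners
\[
f_\theta=\frac{\delta}{\sqrt n}\sum_{j=0}^{N-1}\theta_j\psi_j,\qquad\theta\in\{-1,1\}^N .
\]
Each corner has norm $s=\delta\sqrt{N/n}$. By \eqref{eq: rate} we can take $\delta$ so small that $s\le\eps$, and then every $f_\theta$ lies in $H^\beta(Q)$. Let $\theta^j$ be $\theta$ with the sign of $\theta_j$ reversed. Adjacent corners satisfy
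\begin{equation}\label{eq: edge}
\sum_{i=1}^n\big(f_\theta(i)-f_{\theta^j}(i)\big)^2=4\delta^2 .
\end{equation}
We write $\ave$ for the uniform average over $\theta\in\{-1,1\}^N$.

\begin{lem}\label{lem: corr}
For each $\theta$, let $g_\theta$ be a function on the graph and let $p_\theta$ be a probability density for $Y$, with respect to a common measure. Suppose that the affinities satisfy $\int\sqrt{p_\theta p_{\theta^j}}\ge1/2$ for all $\theta$ and $j$. Then for every estimator $\hat g$,
\[
\ave\,\qv{g_\theta,f_\theta}_n\le 2s\sqrt R,\qquad\text{where } R=\max_\theta\EE_\theta\|\hat g-g_\theta\|_n^2 .
\]
\end{lem}

\begin{proof}
Let $e_j(\theta)=(\EE_\theta\qv{\hat g-g_\theta,\psi_j}_n^2)^{1/2}$. Integrate the triangle inequality
\[
|\qv{g_\theta-g_{\theta^j},\psi_j}_n|\le|\qv{\hat g-g_\theta,\psi_j}_n|+|\qv{\hat g-g_{\theta^j},\psi_j}_n|
\]
against $\sqrt{p_\theta p_{\theta^j}}$. By Cauchy--Schwarz this gives $\frac12|\qv{g_\theta-g_{\theta^j},\psi_j}_n|\le e_j(\theta)+e_j(\theta^j)$. Pairing $\theta$ with $\theta^j$, we obtain
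\[
\ave\,\theta_j\qv{g_\theta,\psi_j}_n=\tfrac12\ave\,\theta_j\qv{g_\theta-g_{\theta^j},\psi_j}_n\le2\ave e_j(\theta).
\]
Now multiply by $\delta/\sqrt n$ and sum over $j<N$. The left-hand side becomes $\ave\,\qv{g_\theta,f_\theta}_n$. On the right, $\sum_j e_j(\theta)^2\le R$ by orthonormality, so $\sum_j e_j(\theta)\le\sqrt{NR}$ by Cauchy--Schwarz.
\end{proof}

\subsubsection{Proof of the upper bound on the risk}

Each noise coefficient $\qv{\sigma\xi,\psi_j}_n$ is centred with variance $\sigma^2/n$. Hence, by \eqref{eq: sandwich}, for all $f\in H^\beta(Q)$,
\[
\EE_f\|\Pi Y-f\|_n^2=\|f-\Pi f\|_n^2+\sigma^2N/n\le\eps^2+\sigma^2N/n .
\]
By \eqref{eq: rate} this is of the required order.

\subsubsection{Proof of the lower bound on the risk}

Take $\delta\le\sigma$ and let $p_\theta$ be the density of $Y$ when $f=f_\theta$. The affinity of two normal laws with means $x,y$ and variance $\sigma^2$ is $e^{-(x-y)^2/(8\sigma^2)}$, and affinities multiply over independent coordinates. So \eqref{eq: edge} gives $\int\sqrt{p_\theta p_{\theta^j}}=e^{-\delta^2/(2\sigma^2)}\ge1/2$. Lemma~\ref{lem: corr} with $g_\theta=f_\theta$ now reads $s^2\le2s\sqrt R$. Thus every estimator has maximal risk at least $s^2/4\asymp n^{-2\beta/(2\beta+r)}$. \qed

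\subsection{Proof of Theorem \ref{thm: cl}}

We keep the notation of Section~\ref{sec: prelim}. Write $\Psi=\sin^2\varphi$ with $\varphi:\RR\to(0,\pi/2)$, and choose $K$ such that $\Psi'\le4K\Psi(1-\Psi)$. Since $\Psi(1-\Psi)\le1/4$ and $\varphi'=\Psi'/(2\sqrt{\Psi(1-\Psi)})$, both $\Psi$ and $\varphi$ are Lipschitz with constant $K$.

\subsubsection{Proof of the upper bound on the risk}

The set $E=H^\beta(Q)\cap V$ is an ellipsoid with semi-axes $Q/a_j$, $j<N$, and it contains $B$. Let $F$ be a maximal subset of $E$ whose points are more than $2\eps$ apart. The balls $g+B$, $g\in F$, are disjoint and lie in $2E$. Moreover, $a_j\gtrsim(j+1)^{\beta/r}$ uniformly in $j<N$: for $j\ge i_0$ by the geometry assumption, and for $j<i_0$ because $a_j\ge1$. Comparing volumes in $V$, we find for a constant $C$ that
\begin{equation}\label{eq: net}
|F|\le\frac{\vol(2E)}{\vol(B)}=\prod_{j=0}^{N-1}\frac{2a_N}{a_j}\le C^N\Big(\frac{N^N}{N!}\Big)^{\beta/r}\le\big(Ce^{\beta/r}\big)^N .
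\end{equation}
Let $\hat\rho$ be a point of $T=\{\Psi(g):g\in F\}$ nearest to $Y$.

Suppose that $\rho=\Psi(f)$ with $f\in H^\beta(Q)$. Then $\Pi f\in E$, so by maximality and \eqref{eq: sandwich} the function $f$ is within $3\eps$ of $F$. Fix $t_0\in T$ with $\|t_0-\rho\|_n\le3K\eps$. Put $\eta=Y-\rho$ and $Z_t=4\qv{\eta,t-\rho}_n-\|t-\rho\|_n^2$. Expanding the squares in $\|Y-\hat\rho\|_n^2\le\|Y-t_0\|_n^2$ and doubling gives
\begin{equation}\label{eq: basic}
\|\hat\rho-\rho\|_n^2\le2\|t_0-\rho\|_n^2-4\qv{\eta,t_0-\rho}_n+Z_{\hat\rho}.
\end{equation}
Hoeffding's lemma \citep{hoeffding1963} states that a centred random variable $W$ with values in an interval of length one satisfies $\EE e^{uW}\le e^{u^2/8}$ for all real $u$. Applied to the independent $\eta_i$ with $u=2(t(i)-\rho(i))$, it shows that $\EE_\rho e^{nZ_t/2}\le1$ for each $t\in T$. By Jensen's inequality,
\[
\EE_\rho Z_{\hat\rho}\le\frac2n\log\sum_{t\in T}\EE_\rho e^{nZ_t/2}\le\frac2n\log|F| .
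\]
The middle term on the right of \eqref{eq: basic} has mean zero. With \eqref{eq: net} and \eqref{eq: rate} we conclude that
\[
\EE_\rho\|\hat\rho-\rho\|_n^2\le18K^2\eps^2+\frac2n\log|F|\lesssim n^{-2\beta/(2\beta+r)} .
\]

\subsubsection{Proof of the lower bound on the risk}

Take $\delta\le\min\{1/2,1/(2K)\}$. We apply Lemma~\ref{lem: corr} with $g_\theta=\Psi(f_\theta)$ and with $p_\theta$ the probability mass function of $Y$ when $\rho=g_\theta$. Two Bernoulli laws with means $\Psi(x)$ and $\Psi(y)$ have affinity $\cos(\varphi(x)-\varphi(y))\ge1-K^2(x-y)^2/2$. Since $\prod(1-u_i)\ge1-\sum u_i$ for $u_i\in[0,1]$, it follows from \eqref{eq: edge} that
\[
\int\sqrt{p_\theta p_{\theta^j}}\ge1-2K^2\delta^2\ge\tfrac12 .
\]

It remains to bound the correlation from below. The quotient $(\Psi(x)-\Psi(0))/x$, defined as $\Psi'(0)$ at zero, is continuous and positive. Let $c>0$ be its minimum on $[-1,1]$. Then
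\begin{equation}\label{eq: link}
x\big(\Psi(x)-\Psi(0)\big)\ge c\,(x^2-x^4)\qquad\text{for all }x\in\RR,
\end{equation}
since for $|x|>1$ the left-hand side is positive and the right-hand side is negative.

Fix a vertex $i$ and write $X=f_\theta(i)=\sum_{j<N}b_j\theta_j$, where $b_j=\delta\psi_j(i)/\sqrt n$. Then $\ave X=0$, and $v=\ave X^2=\sum b_j^2\le\delta^2\le1/4$ by \eqref{eq: rows}. Also $\ave X^4=3v^2-2\sum b_j^4\le3v/4$. Hence \eqref{eq: link} gives $\ave X\Psi(X)\ge cv/4$. Averaging over the vertices, we get
\[
\ave\,\qv{\Psi(f_\theta),f_\theta}_n\ge\frac c4\ave\|f_\theta\|_n^2=\frac{cs^2}{4}.
\]
By Lemma~\ref{lem: corr}, every estimator has maximal risk at least $c^2s^2/64\asymp n^{-2\beta/(2\beta+r)}$. \qed

\end{document}
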